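\documentclass[a4paper,12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Ric}{\operatorname{Ric}}

\title{Taylor coefficients and quotients of Bergman kernels\\
on punctured Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Auvray, Ma and
Marinescu: near a Poincar\'e cusp of a polarized Riemann surface, the
Bergman kernel of the $p$-th power of the line bundle, divided by the
Bergman kernel of the punctured disc, is $1+\cO(p^{-\infty})$, and all
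its derivatives are $\cO(p^{-\infty})$ up to the puncture. The proof
rests on one inequality for the Taylor coefficients of the kernel. It
also gives an exponentially small error on a fixed disc around the
puncture, and an error at most $(C/p)^p$ at the puncture itself.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we compare two Bergman kernels: that of a high power of a
positive line bundle on a Riemann surface with cusps, and that of the
punctured unit disc, which models each cusp. We give a new and shorter
proof of the result of Auvray, Ma and Marinescu \cite{AMM2} that their
quotient converges to one, in every $C^k$-norm, faster than any power
of $1/p$, where $p$ is the tensor power.

The asymptotic expansion of the Bergman kernel of a compact manifold
\cite{Ca,Ti,Ze} remains valid on compact subsets of a complete manifold
\cite{MM}. It cannot be uniform in a cusp, where the kernel tends to
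zero. The difference of the two kernels in a cusp was estimated in
\cite{AMM1}. That estimate does not control their quotient, because the
model kernel is extremely small near the puncture. This is the
difficulty overcome in \cite{AMM2}.

Our hypotheses are those of \cite{AMM1,AMM2}. Let
$\Sigma=\overline\Sigma\smallsetminus\{a_1,\ldots,a_N\}$, where
$\overline\Sigma$ is a compact Riemann surface, and let $\omega_\Sigma$
be a Hermitian form on $\Sigma$. Let $L\to\overline\Sigma$ be a
holomorphic line bundle with a singular Hermitian metric $h$. We assume:
\begin{itemize}
\item[$(\alpha)$] The metric $h$ is smooth on $\Sigma$. Each $a_j$ has a
neighbourhood $\overline{V_j}$ with a coordinate $z_j$ centred at $a_j$
and a holomorphic frame $\mathfrak e_L$ of $L$ such that
$|\mathfrak e_L|_h^2=\big|\!\log|z_j|^2\big|$.
\item[$(\beta)$] The curvature of $h$ satisfies
$iR^L\ge\varepsilon\omega_\Sigma$ on $\Sigma$ for some $\varepsilon>0$,
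and $iR^L=\omega_\Sigma$ on each $V_j=\overline{V_j}\smallsetminus\{a_j\}$.
\end{itemize}
Thus $\omega_\Sigma$ is complete, and on $V_j$ it coincides with the
Poincar\'e form
\[
\omega_{\D^*}=\frac{i\,dz\wedge d\bar z}{|z|^2\log^2|z|^2}
\]
of the punctured unit disc $\D^*$. As is implicit in \cite{AMM2}, it is
understood that for $\rho>0$ the part $\{|z_j|\ge\rho\}$ of $V_j$ is
relatively compact in $\Sigma$ and in $\D^*$. This is automatic when
$\overline{V_j}$ is a coordinate disc, since $\Sigma$ is complete and
has finite area.

Let $H^0_{(2)}(\Sigma,L^p)$ be the space of holomorphic sections of
$L^p$ over $\Sigma$ for which
$\|S\|^2=\int_\Sigma|S|^2_{h^p}\,\omega_\Sigma$ is finite. Its Bergman
kernel function is
\[
B_p=\sum_\ell|S_\ell|^2_{h^p},
\]
where $(S_\ell)$ is any orthonormal basis. We define $B_p^{\D^*}$ in the
same way from $(\D^*,\omega_{\D^*})$ and the trivial line bundle with
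weight $\big|\!\log|z|^2\big|^p$. We take $p\ge2$ throughout, since
$B_1^{\D^*}=0$. On each $V_j$ we write $z=z_j$ and set
\[
Q_p=B_p\big/B_p^{\D^*}.
\]
This function extends smoothly to $\overline{V_j}$, see
\eqref{e:K} below. The main results of \cite{AMM2} are the following.

\begin{thm}[{\cite[Theorem 1.2]{AMM2}}]\label{t:C0}
Assume $(\alpha)$ and $(\beta)$. For every $\ell>0$ there is $C>0$ such
that, for all $p\ge2$,
\[
\sup_{V_1\cup\cdots\cup V_N}|Q_p-1|\le Cp^{-\ell}.
\]
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{AMM2}}]\label{t:Ck}
Assume $(\alpha)$ and $(\beta)$. For every $k\ge1$ and $\ell>0$ there is
$C>0$ such that, for all $p\ge2$ and all
$D_1,\ldots,D_k\in\{\partial/\partial z,\partial/\partial\bar z\}$,
\[
\sup_{\overline{V_1}\cup\cdots\cup\overline{V_N}}
|D_1\cdots D_kQ_p|\le Cp^{-\ell}.
\]
\end{thm}

We deduce both from a sharper estimate near the punctures. Set
\begin{equation}\label{e:tau}
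\tau=\tau(p,z)=\min\big\{p,\ \big|\!\log|z|\big|\big\},
\qquad \tau(p,0)=p.
\end{equation}

\begin{thm}\label{t:cusp}
Assume $(\alpha)$ and $(\beta)$. There are $r_0>0$, $p_0\ge2$ and
constants $C_k$, $k\ge0$, such that at each puncture, for all $p\ge p_0$,
$|z|\le r_0$ and
$D_1,\ldots,D_k\in\{\partial/\partial z,\partial/\partial\bar z\}$,
\begin{equation}\label{e:cusp}
\big|D_1\cdots D_k(Q_p-1)(z)\big|\le\Big(\frac{C_k}{\tau}\Big)^p.
\end{equation}
\end{thm}

For large $p$ the right-hand side is at most $2^{-p}$ on a disc that does
not depend on $p$. The rest of $V_j$ is relatively compact in $\Sigma$,
so the classical expansion applies there.

The proof in \cite{AMM2} uses the weighted kernel estimates of
\cite{AMM1}. It builds an adapted basis by the Gram--Schmidt process and
treats low and high indices separately, on discs that shrink with $p$; a
second, finer construction is needed for the derivatives. Before that,
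J.~Sun \cite[Theorems 1.6 and 1.7]{Su}, developing \cite{SS}, had obtained
a super-exponential bound for $Q_p-1$ on the shrinking discs
$|z|\le\exp(-(p-2)^{3/8})$, and a bound for the first covariant
derivative of $B_p-B_p^{\D^*}$. He too uses an adapted basis, constructed
with H\"ormander's estimate. Zhou \cite{Zh} extended the results of
\cite{AMM1,AMM2} to complex hyperbolic cusps of any dimension by means of
peak sections and Agmon estimates.

We borrow three ideas. Cutting off a monomial and correcting it by the
$\db$-equation is Tian's method \cite{Ti}, which is applied to cusps in
\cite{SS,Su,Zh}. The Bergman space of a truncated cusp serves as an
intermediate object in \cite{Zh}. Finally, our identity
\eqref{e:identity} is analogous to Petersson's formula for the Fourier
coefficients of cusp forms \cite{Pe}, with projections of truncated
monomials in the place of Poincar\'e series.

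Our strategy is to estimate the Taylor coefficients of $B_p$ directly.
They do not depend on a basis, and Pythagoras' theorem computes them
exactly. The formula shows that they differ from those of the model by an
amount that is \emph{quadratic} in certain weights $\gamma_n$, whereas the
model is essentially \emph{linear} in these weights. Up to factors $C^p$,
the generating series of the weights has size $\tau^{-p}$, so the relative
error is $\tau^{-2p}/\tau^{-p}$. Since any loss of the form $C^p$ is
harmless, crude bounds suffice, and all indices and all derivatives can be
treated at once. The only results we quote are H\"ormander's estimate and
the expansion on compact sets. Nothing from \cite{AMM1,AMM2} is used.

Section \ref{s:near} contains the proof of Theorem \ref{t:cusp}. In
Section \ref{s:away} we deduce Theorems \ref{t:C0} and \ref{t:Ck}.
Section \ref{s:appl} gives an application to Fubini--Study forms.

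\smallskip\noindent
\emph{Notation.} The letter $C$ denotes a constant larger than $1$ which
may change from line to line. It may depend on the order of
differentiation, but not on $p$, on $z$, or on the indices $m,n$.
Polynomial factors in $p$ are absorbed into $C^p$. We write
$\D_r=\{|z|<r\}$ and $\D_r^*=\D_r\smallsetminus\{0\}$.

\section{\texorpdfstring{$C^k$}{Ck}-estimate of the quotient near a puncture}
\label{s:near}

In Section \ref{s:thm} we prove Theorem \ref{t:cusp} assuming an
inequality for Taylor coefficients, Lemma \ref{l:coef}. That lemma is
proved in Section \ref{s:lem}.

\subsection{Proof of Theorem \ref{t:cusp}}\label{s:thm}

Fix a puncture, and fix $0<r\le e^{-1}$ such that the closed disc
$\{|z|\le r\}$ lies in its chart. Put $t_0=|\log r^2|\ge2$. In the
variables $z=e^{-t/2+i\theta}$, the measure
$\big|\!\log|z|^2\big|^p\omega_{\D^*}$ is $t^{p-2}\,dt\,d\theta$. For this
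measure the monomials $z^n$ are orthogonal on $\D^*$ and on $\D_r^*$, and
they are square integrable exactly when $n\ge1$. The reciprocals of their
squared norms on $\D^*$ and on $\D_r^*$ are, respectively,
\begin{equation}\label{e:weights}
\lambda_n=\Big(2\pi\!\int_0^\infty t^{p-2}e^{-nt}dt\Big)^{-1}
=\frac{n^{p-1}}{2\pi(p-2)!},
\qquad
\gamma_n=\Big(2\pi\!\int_{t_0}^\infty t^{p-2}e^{-nt}dt\Big)^{-1}.
\end{equation}
Note that $\lambda_n\le\gamma_n$.

By Parseval's formula, the Laurent series of a section in
$H^0_{(2)}(\Sigma,L^p)$ at a puncture contains only positive powers. In
particular this space is finite dimensional, and we can write an
orthonormal basis as
$S_\ell=\big(\sum_{n\ge1}s_{\ell n}z^n\big)\mathfrak e_L^p$ on $\D_r$.
Dividing $B_p$ and $B_p^{\D^*}$ by their common factor
$|z|^2\big|\!\log|z|^2\big|^p$, we obtain $Q_p=K_p/K_p^{\D^*}$, where
\begin{equation}\label{e:K}
K_p(z)=\sum_{m,n\ge1}A_{mn}z^{m-1}\bar z^{\,n-1},\quad
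A_{mn}=\sum_\ell s_{\ell m}\overline{s_{\ell n}},\qquad
K_p^{\D^*}(z)=\sum_{n\ge1}\lambda_n|z|^{2n-2}.
\end{equation}
Both series define smooth functions on $\D_r$, and
$K_p^{\D^*}\ge\lambda_1>0$. Hence $Q_p$ is smooth at the puncture.

\begin{lem}\label{l:coef}
For all large $p$ and all $m,n\ge1$,
\[
|A_{mn}-\lambda_n\delta_{mn}|\le C^p\gamma_m\gamma_n .
\]
\end{lem}

To sum these inequalities we introduce the series
$G_p(x)=\sum_{n\ge1}\gamma_nx^{n-1}$.

\begin{lem}\label{l:size}
Let $k\ge0$. For $p\ge2t_0$ and $|z|\le r^4$, with $\tau$ as in
\eqref{e:tau},
\[
G_p^{(k)}(|z|)\le C^p\tau^{-p},\qquad
K_p^{\D^*}(z)\ge C^{-p}\tau^{-p}.
\]
\end{lem}

\begin{proof}
We have $2t_0\le\tau\le p$ and $|z|\le e^{-\tau}$. Restricting the second
integral in \eqref{e:weights} to $t\ge\tau/2$ gives
$\gamma_n\le n(\tau/2)^{2-p}e^{n\tau/2}$. Therefore
\[
G_p^{(k)}(|z|)\le\sum_{n>k}n^k\gamma_ne^{-(n-1-k)\tau}
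\le\Big(\frac\tau2\Big)^{2-p}e^{(k+1)\tau}
\sum_{n\ge1}n^{k+1}e^{-n\tau/2}\le C^p\tau^{-p}.
\]
For the lower bound we keep only the term $n=\lceil p/\tau\rceil$ of
$K_p^{\D^*}$. If $\tau=p$, then $n=1$. Otherwise $|z|=e^{-\tau}$ and
$(n-1)\tau\le p$. In both cases $|z|^{2n-2}\ge e^{-2p}$. Since
$(p-2)!\le p^{p-1}$, we get
\begin{equation}\label{e:term}
\lambda_n|z|^{2n-2}\ge\frac{(p/\tau)^{p-1}}{2\pi p^{p-1}}\,e^{-2p}
\ge C^{-p}\tau^{-p}.
\end{equation}
The lemma follows.
\end{proof}

Now let $p$ be large and $|z|\le r_0:=r^4$, and write $K=K_p^{\D^*}$ and
$E=K_p-K_p^{\D^*}$. Differentiating \eqref{e:K} term by term and applying
the two lemmas, we find for all $i,j\ge0$
\begin{equation}\label{e:E}
\big|\partial_z^i\partial_{\bar z}^jE(z)\big|
\le C^p\,G_p^{(i)}(|z|)\,G_p^{(j)}(|z|)\le C^p\tau^{-2p}.
\end{equation}
Next, $K(z)=F(|z|^2)$ with $F(x)=\sum_n\lambda_nx^{n-1}$, and
$0\le F^{(i)}(|z|^2)\le G_p^{(i)}(|z|)$ because $\lambda_n\le\gamma_n$.
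The chain rule and Lemma \ref{l:size} give
\begin{equation}\label{e:model}
\big|\partial_z^i\partial_{\bar z}^jK(z)\big|\le C^p\tau^{-p},
\qquad K(z)\ge C^{-p}\tau^{-p}.
\end{equation}
A derivative of order $k$ of $Q_p-1=E/K$ is a linear combination, with
universal coefficients, of products
\begin{equation}\label{e:leibniz}
\frac{\partial^{\nu_0}E}{K}\cdot\frac{\partial^{\nu_1}K}{K}\cdots
\frac{\partial^{\nu_q}K}{K},
\qquad 0\le q\le k,\quad|\nu_0|+\cdots+|\nu_q|=k,
\end{equation}
where the $\nu_i$ are multi-indices in $(z,\bar z)$. By \eqref{e:E} and
\eqref{e:model}, the first factor is at most $C^p\tau^{-p}$ in modulus and
each of the others is at most $C^p$. This proves \eqref{e:cusp}. \qed

\subsection{Proof of Lemma \ref{l:coef}}\label{s:lem}

We use H\"ormander's estimate \cite{Ho} in its form for complete
manifolds \cite[Th\'eor\`eme 4.1]{De}: \emph{if $(X,\omega)$ is a complete
Riemann surface and $(M,h^M)$ is a Hermitian holomorphic line bundle with
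$iR^M+\Ric\omega\ge\omega$, then every square integrable $M$-valued
$(0,1)$-form $f$ can be written as $f=\db v$ with $\|v\|\le\|f\|$.}
Outside a compact subset of $\Sigma$ we have
$\Ric\omega_\Sigma=-2\omega_\Sigma$, so
$\Ric\omega_\Sigma\ge-C\omega_\Sigma$ everywhere. By $(\beta)$, the
estimate applies to $M=L^p$ on $\Sigma$ for all large $p$.

For $n\ge1$, let $e_n$ be the $L^2$-section of $L^p$ over $\Sigma$ equal
to $z^n\mathfrak e_L^p$ on $\D_r^*$ and to zero elsewhere. Let $P$ be the
orthogonal projection onto $H^0_{(2)}(\Sigma,L^p)$, and put
$u_n=e_n-Pe_n$. Orthogonality of the monomials on $\D_r^*$ gives
\[
\langle e_n,e_m\rangle=\gamma_n^{-1}\delta_{mn},\qquad
s_{\ell n}=\gamma_n\langle S_\ell,e_n\rangle .
\]
Thus
$A_{mn}=\gamma_m\gamma_n\sum_\ell\langle e_n,S_\ell\rangle
\langle S_\ell,e_m\rangle=\gamma_m\gamma_n\langle Pe_n,Pe_m\rangle$, that
is,
\begin{equation}\label{e:identity}
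A_{mn}=\gamma_n\delta_{mn}-\gamma_m\gamma_n\langle u_n,u_m\rangle .
\end{equation}

The norm of $u_n$ is the distance from $e_n$ to $H^0_{(2)}(\Sigma,L^p)$.
Fix a smooth function $\chi$ with compact support in $\D_r$ and equal to
$1$ on $\D_{r/2}$. Choose $v$ with
$\db v=\db(\chi e_n)=e_n\db\chi$ and $\|v\|\le\|e_n\db\chi\|$. Then
$\chi e_n-v\in H^0_{(2)}(\Sigma,L^p)$, so
\begin{equation}\label{e:u}
\|u_n\|\le\|(1-\chi)e_n\|+\|e_n\db\chi\|\le C^p .
\end{equation}
The last inequality holds because both terms are supported in the fixed
annulus $r/2\le|z|\le r$, on which
$|e_n|^2_{h^p}\le|\log(r^2/4)|^p$ for every $n$.

It remains to replace $\gamma_n$ by $\lambda_n$ in the first term of
\eqref{e:identity}. By \eqref{e:weights},
\begin{equation}\label{e:gl}
0\le\gamma_n-\lambda_n
=2\pi\gamma_n\lambda_n\int_0^{t_0}t^{p-2}e^{-nt}\,dt
\le2\pi t_0^{p-1}\gamma_n^2 .
\end{equation}
The lemma follows from \eqref{e:identity}, \eqref{e:u} and \eqref{e:gl}.
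\qed

\section{\texorpdfstring{$C^k$}{Ck}-estimate of the quotient away from the
punctures}\label{s:away}

We recall the expansion on compact sets
\cite[Theorems 4.1.1 and 6.1.1]{MM}. \emph{Let $(X,\omega)$ be a complete
Riemann surface with $\Ric\omega\ge-C\omega$, and let $(L,h)$ be a
Hermitian holomorphic line bundle with $iR^L\ge\varepsilon\omega$. There
are smooth functions $b_0,b_1,\ldots$ on $X$ such that, for all $k,q\ge0$,
the Bergman kernel function of $L^p$ equals
\[
\sum_{s=0}^qb_s\,p^{1-s}+\cO(p^{-q})
\]
in the $C^k$-norm on every compact set. The value $b_s(x)$ depends only on
the germ of $(\omega,L,h)$ at $x$, and $b_0=iR^L/(2\pi\omega)$.}

\begin{proof}[Proof of Theorems \ref{t:C0} and \ref{t:Ck}]
Fix $j$ and an order of differentiation $k\ge0$. Choose $0<\rho\le r_0$
with $|\log\rho|\ge2C_k$. By Theorem \ref{t:cusp}, the derivatives of
order $k$ of $Q_p-1$ are bounded by $2^{-p}$ on $\{|z|\le\rho\}$ as soon
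as $p\ge\max\{p_0,2C_k\}$.

The remaining set $W=\{x\in V_j:|z(x)|\ge\rho\}$ does not depend on $p$,
and it is relatively compact in $\Sigma$ and in $\D^*$. The expansion
applies to both surfaces. Their data agree on $V_j$, so the two expansions
have the same coefficients there, with $b_0=1/2\pi$. Hence, uniformly on
$W$ and for every multi-index $\nu$ in $(z,\bar z)$,
\[
\partial^\nu\big(B_p-B_p^{\D^*}\big)=\cO(p^{-\infty}),\qquad
\partial^\nu B_p^{\D^*}=\cO(p),\qquad
B_p^{\D^*}\ge\frac p{4\pi}\quad\text{for large }p .
\]
Applying \eqref{e:leibniz} with $E=B_p-B_p^{\D^*}$ and $K=B_p^{\D^*}$
shows that the derivatives of order $k$ of $Q_p-1$ are $\cO(p^{-\infty})$
on $W$.

This proves both theorems for large $p$. For each of the finitely many
remaining $p\ge2$, the derivatives of $Q_p$ are bounded on
$\{|z|\le\rho\}$ by \eqref{e:K} and on $W$ by relative compactness, so it
suffices to enlarge the constant.
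\end{proof}

\section{An application}\label{s:appl}

Near a puncture, the Kodaira maps of $\Sigma$ and of $\D^*$ are given by
$z\mapsto\big[\sum_ns_{\ell n}z^{n-1}\big]_\ell$ and
$z\mapsto\big[\lambda_n^{1/2}z^{n-1}\big]_n$. They pull back the
Fubini--Study forms to
\[
\omega_p=\frac i{2\pi}\partial\db\log K_p,\qquad
\omega_p^{\D^*}=\frac i{2\pi}\partial\db\log K_p^{\D^*}.
\]
The difference of these forms is estimated in \cite[\S4]{AMM2}, and
$\omega_p$ is compared with the Poincar\'e form in \cite{AMW}. Theorem
\ref{t:cusp} is strong enough to control their quotient.

\begin{cor}
There is $\rho>0$ such that, for all large $p$ and $|z|\le\rho$,
\[
\bigg|\frac{\omega_p}{\omega_p^{\D^*}}(z)-1\bigg|
\le\Big(\frac C\tau\Big)^p .
\]
\end{cor}

\begin{proof}
Take $\rho$ small and $p$ large, so that the right-hand side of
\eqref{e:cusp} is at most $1/2$ for $k\le2$. Then
$|\partial_z\partial_{\bar z}\log Q_p|\le(C/\tau)^p$. On the other hand,
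Lagrange's identity gives
\[
\partial_z\partial_{\bar z}\log K_p^{\D^*}
=\big(K_p^{\D^*}\big)^{-2}\sum_{1\le m<m'}
(m'-m)^2\lambda_m\lambda_{m'}|z|^{2(m+m'-3)} .
\]
We keep the term $(m,m')=(n,n+1)$ with $n=\lceil p/\tau\rceil$. As
$\lambda_{n+1}\ge\lambda_n$, it is at least
$\big(\lambda_n|z|^{2n-2}/K_p^{\D^*}\big)^2$, which is at least $C^{-p}$
by \eqref{e:term} and \eqref{e:model}. The claim follows, since
$\omega_p-\omega_p^{\D^*}=\frac i{2\pi}\partial\db\log Q_p$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AMW}
R.~Apredoaei, X.~Ma and L.~Wang,
\emph{Fubini--Study forms on punctured Riemann surfaces},
arXiv:2506.05863.

\bibitem{AMM1}
H.~Auvray, X.~Ma and G.~Marinescu,
\emph{Bergman kernels on punctured Riemann surfaces},
Math. Ann. \textbf{379} (2021), 951--1002.

\bibitem{AMM2}
H.~Auvray, X.~Ma and G.~Marinescu,
\emph{Quotient of Bergman kernels on punctured Riemann surfaces},
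Math. Z. \textbf{301} (2022), 2339--2367. Numbering as in
arXiv:2004.03858.

\bibitem{Ca}
D.~Catlin,
\emph{The Bergman kernel and a theorem of Tian},
in: Analysis and geometry in several complex variables (Katata, 1997),
Birkh\"auser, Boston, 1999, 1--23.

\bibitem{De}
J.-P.~Demailly,
\emph{Estimations $L^2$ pour l'op\'erateur $\db$ d'un fibr\'e vectoriel
holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne
compl\`ete},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem{Ho}
L.~H\"ormander,
\emph{$L^2$ estimates and existence theorems for the $\db$ operator},
Acta Math. \textbf{113} (1965), 89--152.

\bibitem{MM}
X.~Ma and G.~Marinescu,
\emph{Holomorphic Morse inequalities and Bergman kernels},
Progress in Mathematics \textbf{254}, Birkh\"auser, Basel, 2007.

\bibitem{Pe}
H.~Petersson,
\emph{\"Uber die Entwicklungskoeffizienten der automorphen Formen},
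Acta Math. \textbf{58} (1932), 169--215.

\bibitem{Su}
J.~Sun,
\emph{Estimations of the Bergman kernel of the punctured disk},
arXiv:1706.01018.

\bibitem{SS}
J.~Sun and S.~Sun,
\emph{Projective embedding of log Riemann surfaces and K-stability},
arXiv:1605.01089.

\bibitem{Ti}
G.~Tian,
\emph{On a set of polarized K\"ahler metrics on algebraic manifolds},
J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem{Ze}
S.~Zelditch,
\emph{Szeg\H{o} kernels and a theorem of Tian},
Internat. Math. Res. Notices (1998), no.~6, 317--331.

\bibitem{Zh}
S.~Zhou,
\emph{Peak sections and Bergman kernels on K\"ahler manifolds with complex
hyperbolic cusps},
arXiv:2211.04091.

\end{thebibliography}

\end{document}
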